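\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{Minimization of Parikh automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study deterministic Parikh automata, which add vectors to their counters
while reading a word, and test a Presburger condition at its end.
We give an algorithm that computes an equivalent deterministic automaton with
the least possible number of counters. It works both for integer and for
nonnegative updates, and it extends the known decidability of regularity, which
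is the case of zero counters.
The proof reduces the problem to linear algebra on a finite tree that depends on
an unknown modulus, and shows that an optimal modulus can be computed.
The resulting automaton may have more states than the given one.
If the number of states is bounded as well, the problem becomes undecidable,
already for automata with one state.
\end{abstract}

\section{Introduction}

Parikh automata were introduced by Klaedtke and Rue\ss~\cite{KR03} in order to
add counting to finite automata without losing decidability. Every transition of
such an automaton carries a vector, and a run is accepting if the sum of its
vectors satisfies a formula of Presburger arithmetic. The coordinates of the sum
are called \emph{counters}, and their number is the \emph{dimension} of the
automaton. Nondeterministic Parikh automata recognize the same languages as the
reversal-bounded counter machines of Ibarra~\cite{Iba78}. The deterministic ones
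are weaker, but they are closed under Boolean operations and have decidable
equivalence.

For a deterministic model it is natural to ask about minimization. A Parikh
automaton has two resources, states and counters, and the second one gives rise
to a strict hierarchy of languages. Level $k$ of the hierarchy consists of the
languages recognized with $k$ counters and any number of states, so level $0$
consists of the regular languages. We are interested in deciding membership in
the levels.

Since equivalence is decidable, an automaton with $k$ counters can be found by
enumeration whenever it exists. The difficulty is to know when to stop. An
automaton can save counters by using more states, for instance to remember small
values or remainders modulo some number. The useful moduli need not occur in any
congruence of the given automaton, and the new counters may be linear
combinations of the old ones that depend on the history of the run.

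\runin{Contribution}
We prove that all levels of the hierarchy are decidable. Given a deterministic
Parikh automaton, one can compute an equivalent one of the least dimension
(Theorem~\ref{thm:main}). The same holds if the vectors are required to be
nonnegative. To our knowledge the problem was open for every level $k \geq 1$.
The proof gives an exact description of the least dimension. We build a finite
tree labelled by vector spaces, which record the directions in which the counters
can be moved without affecting the future. For integer vectors, the least
dimension is the largest sum of certain codimensions along a branch of this tree.

We also show that the freedom to add states is essential. The number of states
alone is easy to minimize, but it is undecidable whether given bounds on states
and on counters can be met together (Theorem~\ref{thm:undecidable}). This result,
unlike the main one, relies on the recent negative solution of Hilbert's tenth
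problem over the rationals~\cite{OAI26,BB26}.

\runin{Related work}
The closest earlier result concerns level $0$. Cadilhac, Finkel and McKenzie
proved that regularity is decidable for a class of unambiguous automata that
contains the deterministic ones~\cite{CFM13}; for the complexity
see~\cite{CKZ25}. For nondeterministic Parikh automata regularity is
undecidable~\cite{CFM11}, so our theorem cannot be extended to them.
Almagor, Avni, Sinclair-Banks and Yeshurun~\cite{AASY24} study
dimension-minimality for counter nets, whose counters must stay nonnegative along
the run. They prove it undecidable for nondeterministic nets, and they decide
regularity for deterministic ones. The number of registers can be minimized in
several kinds of cost register automata~\cite{AR13,BLR24}. Those automata output
numerical values, whereas a Parikh automaton reveals only one bit about its
counters.

Our proofs use several known ideas. The treatment of an unknown modulus by
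passing from linear sets to cosets comes from the work on separability of
semilinear sets and Parikh automata~\cite{CG06,CCLP17}. The division of counters
into small and large ones is in the style of Rackoff~\cite{Rac78}. On a single
branch, the formula in Lemma~\ref{lem:cost} is a form of the minimal rank formula
for partial block triangular matrices~\cite{Woe89}. The undecidability proof
expresses multiplication by linear dependence, as in the von Staudt constructions
used by Sturmfels~\cite{Stu87}.

\section{Preliminaries}

\runin{Semilinear sets}
For a finite set $P \subseteq \Z^n$, we write $\N P$ and $\Z P$ for the sets of
its linear combinations with coefficients in $\N$ and in $\Z$. A set
$p + \N P$ is called \emph{linear}, with base $p$ and periods $P$. A finite union
of linear sets is \emph{semilinear}. The semilinear sets are, effectively, the
sets definable in Presburger arithmetic~\cite{GS66}. By quantifier elimination,
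they are also the Boolean combinations of linear inequalities and congruences.
We use Parikh's theorem~\cite{Par66} in the following form: if the transitions of
a finite automaton are labelled by vectors, then the sums of labels along the
paths between two given states form a computable semilinear set.

The following lemma is essentially known~\cite{CG06,CCLP17}.

\begin{lemma}\label{lem:modulus}
\begin{enumerate}
\item If a coset $p + \Z P$ does not contain $0$, then one can compute
$M \geq 1$ such that the coset is disjoint from $M\Z^n$.
\item Given a semilinear set $X \subseteq \Z^n$, one can compute $M_X \geq 1$
such that if $X$ meets $M_X \Z^n$, then $X$ meets $M \Z^n$ for every $M \geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first item, $p$ is a nonzero element of the finitely generated abelian
group $\Z^n / \Z P$. Hence there is some $M$ by which it is not divisible in this
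group, and such an $M$ can be found by search.

For the second item, note that $p + \N P$ meets $M\Z^n$ if and only if $p + \Z P$
does, because the coefficients matter only modulo $M$. Let $M_X$ be the product
of the numbers given by the first item, over all linear sets of $X$ whose coset
does not contain $0$. If $X$ meets $M_X\Z^n$, then the coset of one of its linear
sets contains $0$, and this linear set meets every $M\Z^n$.
\qed
\end{proof}

\runin{Parikh automata}
A \emph{deterministic Parikh automaton} (DPA) of dimension $k \geq 0$ over a
finite alphabet $\Sigma$ consists of:
\begin{itemize}
\item a finite set $Q$ of states, with an initial state $q_0$;
\item a transition function $\delta : Q \times \Sigma \to Q$;
\item a weight function $\wt : Q \times \Sigma \to \Z^k$;
\item a semilinear acceptance set $C_q \subseteq \Z^k$ for every state $q$.
\end{itemize}
The weight of a path is the sum of the weights of its transitions. A
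\emph{configuration} is a pair $(q,x) \in Q \times \Z^k$. A word whose path from
$q$ ends in $q'$ and has weight $s$ leads from $(q,x)$ to $(q',x+s)$. It is
accepted from $(q,x)$ if $x + s \in C_{q'}$. The language of the automaton
consists of the words accepted from $(q_0,0)$. A DPA is \emph{nonnegative} if all
its weights are in $\N^k$.

\begin{remark}
Often one takes a set of final states and a single acceptance set. For integer
weights this does not change the least dimension. Indeed, if $k \geq 1$ and
$Q = \{0,\ldots,n-1\}$ with $q_0=0$, multiply the first coordinate of each
transition from $q$ to $q'$ by $n$, and add $q'-q$ to it. Then the state can be
read from the first counter. For nonnegative weights, our exact result is for
acceptance sets that depend on the state. If one insists on both nonnegative
weights and a single set, as in~\cite{KR03}, we obtain the least dimension only
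up to one. This is because integer weights can always be made nonnegative, by
adding a constant vector to all of them and storing the length of the word in one
more counter.
\end{remark}

We will twice use the following property of an automaton with $n$ states, where
$M = n!$ and $u$ is any word:
\begin{equation}\label{eq:idempotent}
\text{if $u^M$ leads from a state $p$ to $p'$, then it leads from $p'$ to $p'$.}
\end{equation}

\begin{example}\label{ex:parity}
Consider the words $c^n \# w$, where $w \in \{a,b\}^*$ has $i$ letters $a$ and
$j$ letters $b$, such that
\[
2i - 2j - n = 0 \qquad\text{or}\qquad 2i - 4j - n = 1 .
\]
The obvious automaton has two counters, one for each of these two independent
linear forms, and its acceptance condition mentions no congruence. However, the
first equation can hold only for even $n$, and the second one only for odd $n$.
An automaton that remembers the parity of $n$ knows, on reading $\#$, which form
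it should compute. Thus one counter is enough.
\end{example}

\section{Parikh automata with few states}

Before turning to counters, we consider the problems in which the number of
states is bounded. If this is the only bound, a finite search suffices.

\begin{proposition}
Given a DPA, one can compute an equivalent DPA with the least number of states.
\end{proposition}
\begin{proof}
Let $L$ be the given language, and fix a candidate $(Q,q_0,\delta)$. Associate
with each word the vector that counts how many times its run uses each transition
of the candidate. This vector determines the last state of the run, and also its
weight under any weight function. Therefore the candidate extends to a DPA for
$L$ only if no vector is associated both with a word in $L$ and with a word
outside $L$. The two sets of vectors are semilinear by Parikh's theorem, so the
condition is decidable. It is also sufficient, as one can use one counter per
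transition. It remains to try the candidates in order of size.
\qed
\end{proof}

If the dimension is bounded too, the weights become unknowns, and they can be
forced to satisfy polynomial equations. We use the following result
of~\cite{OAI26}, which also follows from the Diophantine definition of $\Z$ in
$\Q$ given in~\cite{BB26}.

\begin{theorem}[\cite{OAI26,BB26}]\label{thm:h10}
It is undecidable whether a given multivariate polynomial with integer
coefficients has a rational zero.
\end{theorem}

\begin{theorem}\label{thm:undecidable}
No algorithm solves the following problem.
\begin{itemize}
\item {\bf Input.} A DPA with one state, and a number $k$.
\item {\bf Question.} Is there an equivalent DPA with one state and dimension $k$?
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:h10}, it is undecidable whether a nonempty system of
equations of the forms $X=1$, $X+Y=Z$ and $XY=Z$ has a solution in positive
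rationals. (Write every unknown as a difference of two positive ones, move
negative monomials to the other side, add $1$ to both sides, and name all
subterms.) Fix such a system.

We first restate its solvability in terms of subspaces. Let $V$ be the set
consisting of symbols $g,h$ and symbols $g_X,h_X$ for every unknown $X$. We view
these symbols as the coordinate functions on $\Q^V$. For linear forms
$\ell,\ell'$, we say that $\ell \parallel \ell'$ holds on a subspace if
$\ell' = \lambda \ell$ on this subspace for some rational $\lambda>0$. Consider
the following constraints:
\begin{align*}
& g \parallel g_X, \quad h \parallel h_X, \quad g+h \parallel g_X+h_X
   && \text{for every unknown $X$},\\
& g_X = g && \text{for every equation $X=1$},\\
& g_X + g_Y = g_Z && \text{for every equation $X+Y=Z$},\\
& g + h_X \parallel g_Y + h_Z && \text{for every equation $XY=Z$}.
\end{align*}
Suppose that they hold on a subspace of dimension at least $2$. All coordinates
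are multiples of $g$ or of $h$ on this subspace, so $g$ and $h$ are linearly
independent on it. The first line then says that $g_X = \lambda_X g$ and
$h_X = \lambda_X h$ for some $\lambda_X > 0$, and the other lines say that the
numbers $\lambda_X$ solve the system. Conversely, a positive solution defines, by
the same formulas, a plane on which all constraints hold.

We now define the automaton. List the constraints of the form
$\ell \parallel \ell'$ as $\ell_i \parallel \ell'_i$, for $i=1,\ldots,m$, and
note that $m \geq 3$. The alphabet $\Sigma$ consists of $V$, a letter $\#$, and
letters $\alpha_i,\beta_i$ for every $i$. The sets $\{\#\}$ and
$\{\alpha_i,\beta_i\}$ are called \emph{blocks}. Let $W \subseteq \Q^\Sigma$ be
the subspace of the vectors $v$ that satisfy the equality constraints above,
together with
\[
v_\# = 0, \qquad v_{\alpha_i} = \ell_i(v), \qquad v_{\beta_i} = -\ell'_i(v) .
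\]
Let $W' = W + \Q\one$, where $\one$ is the vector of ones, and let
\[
S = \{ x \in \N^\Sigma : x \in W' \text{ or $x$ vanishes on some block} \}.
\]
The automaton has one state, counts every letter, and has acceptance set $S$.
We take $k = |\Sigma|-2$.

Call a subspace $U \subseteq \Q^\Sigma$ \emph{admissible} if
$x \in S \Leftrightarrow y \in S$ for all $x,y \in \N^\Sigma$ with $x-y \in U$.
The weights of a one-state DPA form a linear map on $\Q^\Sigma$. If the DPA
recognizes our language, the kernel of this map is admissible. Conversely, an
integer matrix with an admissible kernel gives an equivalent one-state DPA, whose
acceptance set is the image of $S$. So the question is whether there is an
admissible subspace of dimension at least $2$. We claim that $U$ is admissible if
and only if
\begin{enumerate}
\item[(a)] $U \subseteq W'$, and
\item[(b)] no $v \in U$ has a nonnegative and nonzero restriction to a block.
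\end{enumerate}
Suppose that (a) and (b) hold, and let $x \in S$, $y \in \N^\Sigma$ and
$y-x \in U$. If $x \in W'$, then $y \in W'$ by (a). If $x$ vanishes on a block,
then so does $y$ by (b). Hence $U$ is admissible.

Suppose now that $U$ is admissible, and let $v \in U$ be an integer vector. For
large $t \in \N$, the vector $t\one + v$ is positive and belongs to $S$, because
$t\one$ does. Hence it is in $W'$, which proves (a). Assume that $v$ violates (b)
on a block $B$. Choose $x \in \N^\Sigma$ that vanishes on $B$, such that $x+v$ is
positive outside $B$. We may assume $x \notin W'$. Indeed, there is some
$\alpha_i \notin B$, and its unit vector is not in $W'$, so we can add this unit
vector to $x$ if necessary. Now $x$ is in $S$, while $x+v \in \N^\Sigma$ is
outside $W'$ and vanishes on no block. This contradiction proves the claim.

Condition (b) for the block $\{\#\}$ says that $v_\#=0$ on $U$. Together with
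(a), this means $U \subseteq W$. Condition (b) for $\{\alpha_i,\beta_i\}$ says
that the projection of $U$ to these two coordinates is zero or a line of negative
slope. For $U \subseteq W$, this means that $\ell_i \parallel \ell'_i$ holds on
$U$. Finally, projection to $\Q^V$ is an isomorphism from $W$ onto the subspace
defined by the equality constraints. Therefore an admissible subspace of
dimension at least $2$ exists if and only if the system has a positive rational
solution.
\qed
\end{proof}

\section{Minimizing the number of counters}

From now on the number of states is unrestricted.

\subsection{Counting residuals fails}

A DPA of dimension $k$ reaches $O(m^k)$ configurations on the words of length at
most $m$. Therefore these words have $O(m^k)$ residuals, i.e., classes of the
Myhill--Nerode equivalence. One could hope that the least dimension is the degree
of this growth. It is not, because a counter cannot be cleared when its value has
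become useless.

\begin{proposition}\label{prop:residuals}
For every $n \geq 1$ there is a language whose least dimension is $n$, and for
which the words of length at most $m$ have $O(m)$ residuals.
\end{proposition}
\begin{proof}
Take the words $w_1 \# \cdots \# w_j$ with $1 \leq j \leq n$ and
$w_1,\ldots,w_j \in \{a,b\}^*$, such that $w_j$ has as many letters $a$ as $b$.
A nonempty residual is determined by $j$ and the difference of the two numbers.
The language is recognized with $n$ counters, one for each $w_j$.

Consider any DPA for this language, of dimension $k$, and let $M$ be as
in~\eqref{eq:idempotent}. There are vectors $c_1,\ldots,c_n \in \Z^k$ such that
for all $j \leq n$ and $y \in \N^j$, the word
\[
a^{M(1+y_1)} \# \cdots \# a^{M(1+y_j)}
\]
leads to $(p_j, z_j + y_1 c_1 + \cdots + y_j c_j)$, where $p_j$ and $z_j$ depend
only on $j$. If $k<n$, then some $c_j$ is a rational combination of
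$c_1,\ldots,c_{j-1}$. Hence two such words with different values of $y_j$ lead to
the same configuration. This is impossible, as a suffix from $b^*$ distinguishes
them.
\qed
\end{proof}

\subsection{Computing the least dimension}

Proposition~\ref{prop:residuals} shows that one has to count all the information
stored during a run, including the information that later becomes useless.
Example~\ref{ex:parity} shows that this count depends on what is remembered in
the states. Both effects can be accounted for exactly, which leads to our main
theorem.

\begin{theorem}\label{thm:main}
Given a DPA, one can compute an equivalent DPA of the least dimension. One can
also compute an equivalent nonnegative DPA whose dimension is least among the
nonnegative ones.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

The proof has four steps.
\begin{enumerate}
\item For every modulus $M$ we define a finite tree $T_M$ labelled by vector
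spaces (Sections~\ref{sec:idle} and~\ref{sec:tree}).
\item We show that $k$ counters suffice if and only if some $T_M$ carries a
compatible family of linear maps into $\Q^k$, called an encoding
(Section~\ref{sec:automata}).
\item We compute one modulus that is as good as any other
(Section~\ref{sec:modulus}).
\item We decide whether a given tree has an encoding
(Section~\ref{sec:encodings}).
\end{enumerate}
The proof of one technical statement, Proposition~\ref{prop:idle}, is postponed
to Section~\ref{sec:computing-idle}.

\subsection{Idle directions}\label{sec:idle}

We write $e_c$ for the unit vector of a counter $c$. A DPA is \emph{normal} if
every transition has weight $0$ or $e_c$ for some $c$, and for every transition
of weight $e_c$ there is a cycle of weight $e_c$ at its target state.

\begin{lemma}
Every DPA can be transformed into an equivalent normal one.
\end{lemma}
\begin{proof}
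The new states are the paths of the given automaton that start in $q_0$ and
repeat no state. The new counters are its simple cycles, taken as sequences of
transitions. On reading a letter in state $\pi$, append the corresponding
transition to $\pi$. If the result repeats no state, move to it with weight $0$.
Otherwise the result has the form $\pi' c$, for a prefix $\pi'$ of $\pi$ and a
simple cycle $c$. In this case move to $\pi'$ with weight $e_c$. Reading the
letters of $c$ from $\pi'$ leads back to $\pi'$ with weight $e_c$, so the
automaton is normal. In configuration $(\pi,x)$, the old automaton is in the last
state of $\pi$, with counters $\wt(\pi) + \sum_c x_c \wt(c)$. This defines
semilinear acceptance sets.
\qed
\end{proof}

Fix a normal DPA $\Aa$, with language $L$ and set of counters $D$. For
$I \subseteq D$, we identify $\Q^I$ with the set of vectors in $\Q^D$ that vanish
outside $I$, and likewise for $\Z^I$ and $\N^I$. We write $x_I$ for the
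projection of $x$ to $\Q^I$, and $\|x\|$ for the maximum norm.

Write $x \sim_q y$ if the same words are accepted from $(q,x)$ and $(q,y)$.
By Parikh's theorem, this relation is effectively definable in Presburger
arithmetic. If there is a path of weight $s$ from $q$ to $q'$, then $x \sim_q y$
implies $x+s \sim_{q'} y+s$.

A statement holds \emph{for large} $x \in b + M\Z^I$ if it holds for all vectors
in this set whose coordinates in $I$ all exceed some fixed bound.

\begin{definition}
Let $q$ be a state, $I \subseteq D$, $b \in \Z^D$ and $M \geq 1$. A vector
$v \in M\Z^I$ is an \emph{idle step} if
\[
x \sim_q x+v \qquad\text{for large } x \in b + M\Z^I .
\]
The set of rational multiples of idle steps is denoted by $K_M(q,I,b)$. Its
elements are called \emph{idle directions}.
\end{definition}

The idle steps form a group, so $K_M(q,I,b)$ is a subspace of $\Q^I$. It depends
on $b$ only through the set $b + M\Z^I$. The next lemma says that an idle
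direction remains idle as the run continues.

\begin{lemma}\label{lem:monotone}
Let $I \subseteq I'$, and suppose that a path of weight $s$ from $q$ to $q'$
increments every counter in $I' \setminus I$. Then
$K_M(q,I,b) \subseteq K_M(q',I',b+s)$.
\end{lemma}
\begin{proof}
Let $v$ be an idle step for $q,I,b,M$. A large $x' \in b+s+M\Z^{I'}$ can be
written as $x+s+s'$, where $x \in b+M\Z^I$ is large and
$s' \in \N^{I' \setminus I}$. Since $\Aa$ is normal, we can insert cycles into
the given path to get a path of weight $s+s'$. Hence $x \sim_q x+v$ implies
$x' \sim_{q'} x'+v$.
\qed
\end{proof}

The following proposition describes how idle directions depend on the modulus. It
is important that $\Ff$, $f$ and the sets $U$ do not depend on $M$.

\begin{proposition}\label{prop:idle}
One can compute a finite family $\Ff$ of subspaces of $\Q^D$, and a nondecreasing
function $f : \N \to \N$ with $f(h) > h$, with the following properties. Let $q$
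be a state, $I \subseteq D$ and $a \in \N^{D \setminus I}$.
\begin{enumerate}
\item For all $b \in a + \Z^I$ and $M \geq 1$, the space $K_M(q,I,b)$ belongs to
$\Ff$.
\item For every $F \in \Ff$ with $F \subseteq \Q^I$, one can compute a semilinear
set $U(q,I,a,F) \subseteq a + \Z^I$ such that for all $b \in a+\Z^I$ and
$M \geq 1$,
\[
F \not\subseteq K_M(q,I,b) \qquad\text{iff}\qquad
U(q,I,a,F) \text{ meets } b + M\Z^I .
\]
\item Given $b \in a+\Z^I$ and $M \geq 1$, one can compute a multiple $M'$ of $M$
with the following property. If $x,y \in b+M\Z^I$ are at least $f(\|a\|)$ on all
coordinates in $I$, and $x-y \in K_M(q,I,b) \cap M'\Z^I$, then $x \sim_q y$.
\end{enumerate}
\end{proposition}

By the first two items, the space $K_M(q,I,b)$ is computable.

\subsection{The tree of phases}\label{sec:tree}

To apply item~3 of Proposition~\ref{prop:idle}, we need a gap between the
counters in $I$ and the other ones. We therefore divide every run of $\Aa$ into
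\emph{phases}. In each phase there is a fixed set $I$ of \emph{large} counters,
and the remaining counters are \emph{small}. In the first phase $I$ is empty.
Define functions on $\N$ by
\[
g_0 = f, \qquad g_t(h) = f(g_{t-1}^{\,t}(h)) \quad\text{for } t \geq 1,
\]
where the superscript denotes iteration. The value $g_t(h)$ exceeds $h$, and is
nondecreasing in both $t$ and $h$.

Consider a phase that starts in state $q$, with large counters $I$, and with
values $a \in \N^{D \setminus I}$ of the small counters. The triple
$\tau=(q,I,a)$ is its \emph{type}. Let $t = |D \setminus I|$, and define
thresholds $H_0 < \cdots < H_t$ by
\[
H_0 = \|a\|, \qquad H_{i+1} = g_{t-1}(H_i) \quad\text{for } 0 \leq i<t .
\]
If $t=0$, the phase never ends. Otherwise it ends as soon as some small counter
reaches $H_t$. As there are only $t-1$ other small counters, there is some $i<t$
such that no small counter is then strictly between $H_i$ and $H_{i+1}$. Take the
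least such $i$. The small counters of value at least $H_{i+1}$ are added to $I$,
and the next phase starts.

\begin{lemma}\label{lem:phases}
A counter that becomes large at the end of a phase is incremented during that
phase. At every moment, if the counters have values $x$ and $I$ is the set of
large counters, then $x_c \geq f(\|x_{D \setminus I}\|)$ for all $c \in I$.
\end{lemma}
\begin{proof}
The first claim holds because $H_{i+1} > H_0$. For the second one, we show by
induction that at the start of a phase all large counters are at least
$g_t(\|a\|) = f(H_t)$. This is enough, since counters never decrease and the
small ones do not exceed $H_t$ during the phase. For the first phase there is
nothing to prove. Let $t'$ and $a'$ be the parameters of the next phase. Then
$t' \leq t-1$ and $\|a'\| \leq H_i$, so $g_{t'}(\|a'\|) \leq H_{i+1}$. The new
large counters are at least $H_{i+1}$ by definition. The old ones are at least
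$f(H_t) > H_{i+1}$.
\qed
\end{proof}

The set $I$ grows strictly from phase to phase, and every type has finitely many
possible successors. So finitely many types occur in runs, and they can be
computed. For types $\tau$ and $\tau'$, the words that form a complete phase of
type $\tau$ followed by a phase of type $\tau'$ make up a regular language. Let
$S(\tau,\tau') \subseteq \N^D$ be the set of their weights. It is a computable
semilinear set.

Let $M \geq 1$. The nodes of the tree $T_M$ are the sequences
\[
(\tau_0,r_0), \ldots, (\tau_j,r_j)
\]
that list, for the first $j+1$ phases of some run, the type of the phase and the
values modulo $M$ of all counters at its start. The parent of a node is obtained
by removing the last pair. Thus the children of a node that ends with $(\tau,r)$
are obtained by appending the pairs $(\tau', (r+s) \bmod M)$ with
$s \in S(\tau,\tau')$. A node $\nu$ that ends with $((q,I,a),r)$ has type
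$(q,I,a)$, and it is labelled by
\[
I_\nu = I \qquad\text{and}\qquad K_\nu = K_M(q,I,b),
\]
where $b \in a + \Z^I$ is congruent to $r$ modulo $M$. We say that such a vector
$b$ \emph{represents} $\nu$. The tree $T_M$ is finite and computable. By
Lemmas~\ref{lem:monotone} and~\ref{lem:phases},
\begin{equation}\label{eq:monotone}
I_\mu \subsetneq I_\nu \quad\text{and}\quad K_\mu \subseteq K_\nu
\qquad\text{whenever $\mu$ is the parent of $\nu$.}
\end{equation}

\begin{definition}
A \emph{$k$-encoding} of a tree with labels $I_\nu,K_\nu$ is a family of linear
maps $\varphi_\nu : \Q^{I_\nu} \to \Q^k$, one for each node, such that the map of
each node extends the map of its parent, and
\[
\ker \varphi_\nu \subseteq K_\nu \qquad\text{for every node } \nu .
\]
It is \emph{nonnegative} if all vectors $\varphi_\nu(e_c)$, for $c \in I_\nu$,
are nonnegative.
\end{definition}

Each of the three propositions below holds both with and without the words in
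parentheses.

\begin{proposition}\label{prop:automata}
The language $L$ is recognized by a (nonnegative) DPA of dimension $k$ if and
only if $T_M$ has a (nonnegative) $k$-encoding for some $M$. The automaton can be
computed from $M$ and the encoding.
\end{proposition}

\begin{proposition}\label{prop:modulus}
One can compute a number $M_*$ such that for all $M$ and $k$, if $T_M$ has a
(nonnegative) $k$-encoding, then so does $T_{M_*}$.
\end{proposition}

\begin{proposition}\label{prop:encodings}
Given $M$ and $k$, one can decide whether $T_M$ has a (nonnegative)
$k$-encoding, and compute one if it exists.
\end{proposition}

We first derive the main theorem from them.

\begin{proof}[of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:automata} and~\ref{prop:modulus}, a (nonnegative) DPA
of dimension $k$ for $L$ exists if and only if $T_{M_*}$ has a (nonnegative)
$k$-encoding. Test this for $k=0,1,\ldots$ using
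Proposition~\ref{prop:encodings}, and turn the first encoding found into an
automaton. The search stops at $k=|D|$ at the latest, because $\Aa$ itself is
nonnegative.
\qed
\end{proof}

\subsection{Encodings describe automata}\label{sec:automata}

\begin{proof}[of Proposition~\ref{prop:automata}]
Suppose first that $L$ is recognized by a DPA $\Bb$ of dimension $k$, with $n$
states. Let $M = n!$. Going down from the root, we define for every node $\nu$ of
$T_M$ a vector $b_\nu$ that represents it, a configuration $(p_\nu,z_\nu)$ of
$\Bb$, and a linear map $\varphi_\nu$. Writing $q_\nu$ for the state in the type
of $\nu$, we maintain the following invariant:
\begin{quote}
For every $y \in \N^{I_\nu}$, some word leads $\Aa$ from its initial
configuration to $(q_\nu, b_\nu + My)$, and leads $\Bb$ from its initial
configuration to $(p_\nu, z_\nu + \varphi_\nu(y))$.
\end{quote}
For the root we use the empty word. Let $\nu$ be a child of $\mu$. Choose a word
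$w$ that forms a complete phase leading from $\mu$ to $\nu$, and let $s$ be its
weight in $\Aa$. For every $c \in I_\nu \setminus I_\mu$, Lemma~\ref{lem:phases}
gives a position of $w$ at which $\Aa$ increments $c$. Since $\Aa$ is normal,
some word $u_c$ labels a cycle of weight $e_c$ right after this position. For
$y \in \N^{I_\nu \setminus I_\mu}$, let $w_y$ be obtained from $w$ by inserting
$u_c^{M(1+y_c)}$ there, for each such $c$.

Consider the run of $\Bb$ on $w_y$ from $p_\mu$. By~\eqref{eq:idempotent}, the
states before and after each inserted factor do not depend on $y$, and all copies
of $u_c^M$ in the factor except the first one traverse the same cycle of $\Bb$.
Extend $\varphi_\mu$ to $\varphi_\nu$ by letting $\varphi_\nu(e_c)$ be the weight
of this cycle. Let $(p_\nu,z_\nu)$ be the configuration to which $w_0$ leads from
$(p_\mu,z_\mu)$, and let
\[
b_\nu = b_\mu + s + M \sum_{c \in I_\nu \setminus I_\mu} e_c .
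\]
This vector represents $\nu$. Appending the words $w_y$ to the words for $\mu$
proves the invariant for $\nu$.

Let $v \in \Z^{I_\nu}$ be in the kernel of $\varphi_\nu$. If $y$ and $y+v$ are
both in $\N^{I_\nu}$, then the words given for them by the invariant lead $\Bb$
to the same configuration. So these words have the same residual in $L$, which
means that
\[
b_\nu + My \ \sim_{q_\nu} \ b_\nu + My + Mv .
\]
Thus $Mv$ is an idle step and $v \in K_\nu$. We have obtained a $k$-encoding, and
it is nonnegative if $\Bb$ is.

\medskip
Conversely, let $\varphi$ be a $k$-encoding of $T_M$. After multiplying it by a
positive integer, we may assume that it has integer coefficients. Apply item~3 of
Proposition~\ref{prop:idle} to all $q$, $I$ and $b$ such that $\Aa$ reaches
$(q,b)$ with large counters $I$. The small counters are bounded, so only finitely
many sets $b + M\Z^I$ arise. Let $M'$ be a common multiple of the resulting
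numbers.

We define a DPA $\Bb$ that simulates $\Aa$. Suppose that $\Aa$ is in
configuration $(q,x)$, that its phases so far, including the current one, are
described by the node $\nu$, and let $I = I_\nu$. Then $\Bb$ has
\[
\text{state}\quad (q,\ \nu,\ x_{D \setminus I},\ x \bmod M')
\qquad\text{and counters}\quad \varphi_\nu(x_I).
\]
There are finitely many such states, and the next state is determined by the
current one and the input letter. When $\Aa$ increments a large counter $c$, the
weight in $\Bb$ is $\varphi_\nu(e_c)$. When a transition ends the phase and leads
to a child $\nu'$ and values $x'$, the weight is
$\varphi_{\nu'}(x'_{I_{\nu'} \setminus I})$, which is determined by the state and
the letter. All other weights are $0$. Since $\varphi_{\nu'}$ extends
$\varphi_\nu$, the counters have the announced values. The weights are
nonnegative if $\varphi$ is.

The acceptance set of a state $p$ consists of the counter values with which words
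from $L$ reach $p$. It is a computable semilinear set, by Parikh's theorem
applied to the transitions of $\Bb$ labelled by the weights of both automata.
Clearly $\Bb$ accepts all words from $L$. Suppose that $\Bb$ accepts $w$. Then
some $w' \in L$ leads $\Bb$ to the same configuration. Let $(q,x)$ and $(q,y)$ be
the configurations of $\Aa$ after $w$ and $w'$, let $\nu$ be the common node, and
let $I=I_\nu$. Equality of the states of $\Bb$ gives $x-y \in M'\Z^I$. Equality
of its counters gives
\[
x - y \in \ker \varphi_\nu \subseteq K_\nu \subseteq K_M(q,I,x),
\]
where the last inclusion is Lemma~\ref{lem:monotone}, applied with $I'=I$ to the
part of the current phase read so far. By Lemma~\ref{lem:phases}, both vectors
are at least $f(\|x_{D \setminus I}\|)$ on $I$. Hence $x \sim_q y$ by the choice
of $M'$, and $w \in L$.
\qed
\end{proof}

The first half of the proof does not use the form of the acceptance sets of
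$\Bb$. Consequently, no counters can be saved by allowing arbitrary sets in place
of semilinear ones.

\subsection{Choosing the modulus}\label{sec:modulus}

The trees $T_M$ grow with $M$, but they have bounded height and their labels come
from a fixed finite set. We show that the presence of a given shape in $T_M$ is a
divisibility condition on $M$, to which Lemma~\ref{lem:modulus} applies.

A \emph{pattern} is a finite tree in which every node $\theta$ is labelled by one
of the finitely many types $(q,I,a)$, and by a space $K_\theta \in \Ff$ contained
in $\Q^I$. We write $I_\theta=I$. We require that the root has the type of the
first phase, that the sets $I_\theta$ grow strictly along branches, and that no
node has two children with isomorphic labelled subtrees. By induction on the
height, which is at most $|D|$, there are finitely many patterns up to
isomorphism, and they can be listed.

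A \emph{morphism} between labelled trees is a map $\eta$ on nodes that preserves
the root, the parent relation and the types, and satisfies
$K_{\eta(\theta)} \subseteq K_\theta$. It need not be injective. If $\varphi$ is
a (nonnegative) $k$-encoding of the target tree, then the maps
$\varphi_{\eta(\theta)}$ form a (nonnegative) $k$-encoding of the source tree.

\begin{lemma}\label{lem:pattern}
For every pattern $\Theta$ one can compute a number $n$ and a semilinear set
$X_\Theta \subseteq \Z^n$ such that for all $M \geq 1$, there is a morphism from
$\Theta$ to $T_M$ if and only if $X_\Theta$ meets $M\Z^n$.
\end{lemma}
\begin{proof}
For every edge of $\Theta$, from a node of type $\tau$ to a node of type $\tau'$,
choose a vector in $S(\tau,\tau')$. Let $b_\theta$ be the sum of the chosen
vectors on the path from the root to $\theta$. Such a choice defines a map $\eta$
into $T_M$ that preserves the root, the parent relation and the types, and for
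which $b_\theta$ represents $\eta(\theta)$. By the description of children in
$T_M$, every map with these preservation properties arises from some choice.

Let $\theta$ have type $(q,I,a)$. Call $F \in \Ff$ \emph{forbidden} at $\theta$
if $F \subseteq \Q^I$ and $F \not\subseteq K_\theta$. The space
$K_{\eta(\theta)} = K_M(q,I,b_\theta)$ belongs to $\Ff$. Hence it is contained in
$K_\theta$ if and only if it contains no forbidden space. By item~2 of
Proposition~\ref{prop:idle}, this means that for every forbidden $F$ there is a
vector
\[
u_{\theta,F} \in U(q,I,a,F) \qquad\text{with}\qquad
u_{\theta,F} - b_\theta \in M\Z^D .
\]
Let $X_\Theta$ consist of the tuples of all differences
$u_{\theta,F} - b_\theta$, indexed by the nodes $\theta$ and the spaces $F$
forbidden at $\theta$. Here the vectors on the edges range over the respective
sets $S(\tau,\tau')$, and each $u_{\theta,F}$ ranges over the respective set
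$U(q,I,a,F)$. This is a Presburger definition that does not mention $M$.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:modulus}]
Let $M_*$ be the product, over all patterns $\Theta$, of the numbers
$M_{X_\Theta}$ from Lemma~\ref{lem:modulus}. By Lemma~\ref{lem:pattern}, a
pattern that has a morphism to $T_{M_*}$ has a morphism to every $T_M$.

Take $T_{M_*}$ with its types and spaces as labels. Working from the leaves
upwards, keep only one member of each family of isomorphic sibling subtrees. The
result is a pattern $\Theta$, and there are morphisms in both directions between
$\Theta$ and $T_{M_*}$. Therefore for every $M$ we have morphisms
\[
T_{M_*} \longrightarrow \Theta \longrightarrow T_M ,
\]
along which any encoding of $T_M$ can be pulled back.
\qed
\end{proof}

\subsection{Which trees have encodings}\label{sec:encodings}

In this section $T$ is a finite tree with labels $I_\nu$ and
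$K_\nu \subseteq \Q^{I_\nu}$ that satisfies~\eqref{eq:monotone}, and whose root
has the empty set of counters. For a node $\nu$ with parent $\mu$, let
\[
\cost(\nu) = |I_\nu| - \dim (\Q^{I_\mu} + K_\nu) .
\]
This is the number of new directions at $\nu$ that cannot be expressed by old
directions and idle ones. Let $\cost(T)$ be the largest sum of costs along a
branch.

\begin{lemma}\label{lem:cost}
The tree $T$ has a $k$-encoding if and only if $\cost(T) \leq k$.
\end{lemma}
\begin{proof}
If $\varphi$ is a $k$-encoding and $\mu$ is the parent of $\nu$, then
\[
\mathrm{rank}\,\varphi_\nu - \mathrm{rank}\,\varphi_\mu
= |I_\nu| - \dim(\Q^{I_\mu} + \ker \varphi_\nu) \geq \cost(\nu).
\]
Summing along a branch gives $\cost(T) \leq k$.

For the converse we define $\varphi$ from the root down, using $\cost(\nu)$ fresh
coordinates of $\Q^k$ at a node $\nu$. A coordinate is fresh if it has not been
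used by an ancestor. Let $\mu$ be the parent of $\nu$. Choose
$J \subseteq I_\nu \setminus I_\mu$ such that the vectors $e_c$ with $c \in J$
form a basis of $\Q^{I_\nu}$ modulo $\Q^{I_\mu} + K_\nu$. Then
$|J| = \cost(\nu)$. Extend $\varphi_\mu$ to $\Q^{I_\mu \cup J}$ by sending these
vectors to arbitrary nonzero multiples of distinct fresh unit vectors. This does
not change the kernel. For every other $c \in I_\nu \setminus I_\mu$, write
\begin{equation}\label{eq:split}
e_c = y_c + v_c \qquad\text{with } y_c \in \Q^{I_\mu \cup J}
\text{ and } v_c \in K_\nu ,
\end{equation}
taking $y_c=0$ if $e_c \in K_\nu$, and put $\varphi_\nu(e_c) = \varphi_\nu(y_c)$.
The kernel of $\varphi_\nu$ is spanned by the vectors $v_c$ and by
$\ker \varphi_\mu \subseteq K_\mu \subseteq K_\nu$. Hence it is contained in
$K_\nu$.
\qed
\end{proof}

In particular, the least dimension of a DPA for $L$ is $\cost(T_{M_*})$.

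For nonnegative encodings, it is enough to guess the sum of the coordinates. A
\emph{weighting} of $T$ is a family $u$ of linear forms
$u_\nu : \Q^{I_\nu} \to \Q$, each extending the form of the parent, such that for
all $\nu$ and $c \in I_\nu$,
\[
u_\nu(e_c) \geq 0, \qquad\text{and}\qquad
u_\nu(e_c) = 0 \ \text{ implies } \ e_c \in K_\nu .
\]
Let $T^u$ be obtained from $T$ by replacing every $K_\nu$ with
$K_\nu \cap \ker u_\nu$. This tree also satisfies~\eqref{eq:monotone}.

\begin{lemma}\label{lem:nonnegative}
The tree $T$ has a nonnegative $k$-encoding if and only if
$\cost(T^u) \leq k$ for some weighting $u$.
\end{lemma}
\begin{proof}
Let $\sigma : \Q^k \to \Q$ be the sum of the coordinates. If $\varphi$ is a
nonnegative $k$-encoding, then $u_\nu = \sigma \circ \varphi_\nu$ is a weighting
and $\varphi$ is an encoding of $T^u$. So $\cost(T^u) \leq k$ by
Lemma~\ref{lem:cost}.

Conversely, apply the construction from Lemma~\ref{lem:cost} to $T^u$. Consider a
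counter $c$ that is new at $\nu$. If $u_\nu(e_c)=0$, then
$e_c \in K_\nu \cap \ker u_\nu$. In this case $c \notin J$ and
$\varphi_\nu(e_c)=0$. For $c \in J$ we may therefore send $e_c$ to a fresh unit
vector multiplied by $u_\nu(e_c)$. The vectors $v_c$ in~\eqref{eq:split} lie in
$\ker u_\nu$, so induction from the root shows that
$u_\nu = \sigma \circ \varphi_\nu$. Now let
\[
\psi_\nu(x) = \varphi_\nu(x) + \lambda\, u_\nu(x)\, \one ,
\]
where $\lambda > 0$ is the same for all nodes. Since $\varphi_\nu(e_c)$ vanishes
whenever $u_\nu(e_c)$ does, $\psi$ is nonnegative for sufficiently large
$\lambda$. Moreover, $\psi_\nu$ is the composition of $\varphi_\nu$ with the map
$z \mapsto z + \lambda\sigma(z)\one$, whose determinant $1+\lambda k$ is nonzero.
Thus $\psi_\nu$ has the same kernel as $\varphi_\nu$, and $\psi$ is a
$k$-encoding of $T$.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:encodings}]
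Without the nonnegativity requirement, apply Lemma~\ref{lem:cost}. Otherwise we
have to decide the condition in Lemma~\ref{lem:nonnegative}. Treat the values
$u_\nu(e_c)$ as rational unknowns. Being a weighting is a conjunction of linear
equations and inequalities. The cost in $T^u$ of a node $\nu$ with parent $\mu$
equals
\[
|I_\nu| - |I_\mu| - \dim(K_\nu \cap \ker u_\nu)
+ \dim(K_\nu \cap \Q^{I_\mu} \cap \ker u_\nu).
\]
For a known subspace $V$, the dimension of $V \cap \ker u_\nu$ is $\dim V$ if
$u_\nu$ vanishes on a basis of $V$, and $\dim V - 1$ otherwise. Therefore
$\cost(T^u) \leq k$ is a Boolean combination of linear equations in the unknowns.
Satisfiability of such conditions over $\Q$ is decidable, and a solution can be
computed. Both lemmas construct their encodings effectively.
\qed
\end{proof}

\subsection{Computing the idle directions}\label{sec:computing-idle}

It remains to prove Proposition~\ref{prop:idle}. Write all acceptance sets of
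$\Aa$ as Boolean combinations of congruences modulo one number $m$, and of
inequalities
\[
\ell_1(x) \geq \gamma_1, \quad \ldots, \quad \ell_n(x) \geq \gamma_n ,
\]
where the $\ell_i$ are linear forms with integer coefficients and
$\gamma_i \in \Z$. Let $\Ff$ consist of all intersections of a space $\Q^I$ with
any number of the kernels $\ker \ell_i$.

\begin{lemma}\label{lem:flat}
Every space $K = K_M(q,I,b)$ belongs to $\Ff$.
\end{lemma}
\begin{proof}
Let $F$ be the intersection of $\Q^I$ with the kernels of those $\ell_i$ that
vanish on $K$. Then $K \subseteq F$. For the other inclusion, we show that every
$z \in F \cap mM\Z^I$ is an idle step.

A rational vector space is not a finite union of proper subspaces. Hence there is
an idle step $v$ such that $\ell_i(v) \neq 0$ for every $\ell_i$ that does not
vanish on $K$. Let $N = \sum_i |\ell_i(z)|$. For large $x \in b+M\Z^I$ we have
\begin{equation}\label{eq:slide}
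x \sim_q x + jv \quad\text{and}\quad x+z \sim_q x+z+jv
\qquad\text{for } j=0,\ldots,N.
\end{equation}
Fix such an $x$, and let $w$ be any word, of weight $s$ when read from $q$.
Compare the vectors
\[
x + jv + s \qquad\text{and}\qquad x + z + jv + s .
\]
No congruence modulo $m$ distinguishes them, and neither does an inequality whose
form vanishes on $K$. For any other form $\ell_i$, the integers
$\ell_i(x+jv+s)$ are distinct for distinct $j$. So the $i$-th inequality
distinguishes the two vectors for at most $|\ell_i(z)|$ values of $j$. It follows
that for some $j \in \{0,\ldots,N\}$ the two vectors belong to the same
acceptance sets. For this $j$, the word $w$ is accepted from $(q,x+jv)$ if and
only if it is accepted from $(q,x+z+jv)$. By~\eqref{eq:slide}, it is accepted
from $(q,x)$ if and only if it is accepted from $(q,x+z)$. As $w$ was arbitrary,
$x \sim_q x+z$.
\qed
\end{proof}

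In the definition of an idle step, the meaning of ``large'' depends on the step.
The next lemma removes this dependence.

\begin{lemma}\label{lem:uniform}
Let $F$ be a subspace of $K_M(q,I,b)$. There is a multiple $M'$ of $M$ such that
$x \sim_q y$ for all large $x,y \in b+M\Z^I$ with $x-y \in F \cap M'\Z^I$.
\end{lemma}
\begin{proof}
Choose a basis $v_1,\ldots,v_r$ of $F$ consisting of idle steps, and a bound $H$
such that $x \sim_q x+v_i$ for all $i$ and all $x \in b + M\Z^I$ that exceed $H$
on $I$. The group generated by the basis has finite index in $F \cap \Z^I$. So it
contains $F \cap M'\Z^I$ for some multiple $M'$ of $M$.

Let $y = x + \sum_i n_i v_i$ with $n_i \in \Z$, and suppose that $x$ and $y$
exceed $H + \sum_i \|v_i\|$ on $I$. Let $\lambda$ increase from $0$ to $1$, and
follow the points $x + \sum_i \lfloor \lambda n_i \rfloor v_i$, changing one
coefficient at a time. This gives a walk from $x$ to $y$ with steps $\pm v_i$,
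which stays within distance $\sum_i \|v_i\|$ of the segment from $x$ to $y$. All
points of the walk exceed $H$ on $I$, so consecutive points are equivalent.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:idle}]
Item~1 is Lemma~\ref{lem:flat}. For $q$, $I$, $a$ and $F$ as in item~2, consider
the set of \emph{bad pairs}
\[
\{ (x,y) \in (a+\N^I)^2 \ : \ x-y \in F \text{ and } x \not\sim_q y \}.
\]
It is definable in Presburger arithmetic, so we can compute its decomposition
into linear sets $p + \N P$. All periods belong to $\N^I \times \N^I$. Call such
a linear set \emph{wide} if the sum of its periods is positive on all these
$2|I|$ coordinates. Define
\[
U(q,I,a,F) = \{ u \in a + \Z^I \ : \ (u,u) \in p + \Z P
\text{ for some wide set } p + \N P \} .
\]
Let $f(h)$ be the least number that exceeds $h$ and all coordinates of all bases
$p$, over all $q$, $I$, $F$ and all $a$ with $\|a\| \leq h$. If both vectors of a
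bad pair are at least $f(\|a\|)$ on $I$, then the pair belongs to a wide set.

Fix $b \in a+\Z^I$ and $M$. Suppose first that $U(q,I,a,F)$ contains some
$u \in b+M\Z^I$, with $(u,u) \in p + \Z P$ for a wide set $p+\N P$. Let $M'$ be
any multiple of $M$. For all sufficiently large $t$, the pair
\[
(x,y) = (u,u) + tM' \sum_{v \in P} v
\]
belongs to $p + \N P$, so it is bad. Its vectors are in $b+M\Z^I$, they are
arbitrarily large on $I$, and their difference is in $F \cap M'\Z^I$. By
Lemma~\ref{lem:uniform}, $F$ is not contained in $K_M(q,I,b)$.

Suppose now that $U(q,I,a,F)$ is disjoint from $b + M\Z^I$. Then for every wide
set $p + \N P$, the coset
\[
\{ z - (u,u) \ : \ z \in p + \Z P, \ u \in b + M\Z^I \}
\]
does not contain $0$. By item~1 of Lemma~\ref{lem:modulus}, we can compute a
multiple $M'$ of $M$ such that none of these cosets contains a vector divisible
by $M'$. Let $x,y \in b+M\Z^I$ be at least $f(\|a\|)$ on $I$, with
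$x-y \in F \cap M'\Z^I$. If the pair $(x,y)$ were bad, it would belong to a wide
set, and the corresponding coset would contain the vector $(x,y)-(x,x)$, which is
divisible by $M'$. Hence $x \sim_q y$. In particular, all vectors in
$F \cap M'\Z^I$ are idle steps, so $F \subseteq K_M(q,I,b)$.

The two cases together prove item~2. To get item~3, take $F = K_M(q,I,b)$. This
space is in $\Ff$ by item~1, and it falls under the second case by item~2. The
number $M'$ computed there has the required property.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AASY24}
S.~Almagor, G.~Avni, H.~Sinclair-Banks, and A.~Yeshurun.
Dimension-minimality and primality of counter nets.
In \emph{FoSSaCS}, 2024. arXiv:2307.14492.

\bibitem{AR13}
R.~Alur and M.~Raghothaman.
Decision problems for additive regular functions.
In \emph{ICALP}, 2013.

\bibitem{BLR24}
Y.~I. Benalioua, N.~Lhote, and P.-A. Reynier.
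Minimizing cost register automata over a field.
In \emph{MFCS}, 2024.

\bibitem{BB26}
M.~Bhargava and A.~Burungale.
A Diophantine definition of $\mathbb{Z}$ in $\mathbb{Q}$.
Preprint, arXiv:2611.16130, 2026.

\bibitem{CFM11}
M.~Cadilhac, A.~Finkel, and P.~McKenzie.
On the expressiveness of Parikh automata and related models.
In \emph{NCMA}, 2011. arXiv:1101.1547.

\bibitem{CFM13}
M.~Cadilhac, A.~Finkel, and P.~McKenzie.
Unambiguous constrained automata.
\emph{Int. J. Found. Comput. Sci.}, 24(7), 2013.

\bibitem{CG06}
C.~Choffrut and S.~Grigorieff.
Separability of rational relations in $A^* \times \mathbb{N}^m$ by recognizable
relations is decidable.
\emph{Inf. Process. Lett.}, 99(1), 2006.

\bibitem{CCLP17}
L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman.
Regular separability of Parikh automata.
In \emph{ICALP}, 2017.

\bibitem{GS66}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
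\emph{Pacific J. Math.}, 16(2), 1966.

\bibitem{Iba78}
O.~H. Ibarra.
Reversal-bounded multicounter machines and their decision problems.
\emph{J. ACM}, 25(1), 1978.

\bibitem{KR03}
F.~Klaedtke and H.~Rue\ss.
Monadic second-order logics with cardinalities.
In \emph{ICALP}, 2003.

\bibitem{OAI26}
OpenAI.
Hilbert's tenth problem over the rational numbers.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Par66}
R.~J. Parikh.
On context-free languages.
\emph{J. ACM}, 13(4), 1966.

\bibitem{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theor. Comput. Sci.}, 6, 1978.

\bibitem{CKZ25}
E.~Rojas Collins, C.~K\"ocher, and G.~Zetzsche.
The complexity of separability for semilinear sets and Parikh automata.
In \emph{MFCS}, 2025.

\bibitem{Stu87}
B.~Sturmfels.
On the decidability of Diophantine problems in combinatorial geometry.
\emph{Bull. Amer. Math. Soc.}, 17(1), 1987.

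\bibitem{Woe89}
H.~J. Woerdeman.
Minimal rank completions for block matrices.
\emph{Linear Algebra Appl.}, 121, 1989.

\end{thebibliography}

\end{document}
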